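\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\msd}{\langle|\omega_n|^2\rangle_n}

\begin{document}

\title{A Short Proof that Loop-Weighted Walk\\ is Diffusive in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Loop-weighted walk assigns a factor $\lambda\geq0$ to each loop that chronological loop erasure removes from a lattice walk. Helmuth used a hypergraph lace expansion to prove that the model has mean-field behaviour in high dimensions. This article gives a short, self-contained proof. Cutting a walk at last exit times produces a chain of loops with a repulsive pair interaction, and the expansion of this interaction is controlled by a bootstrap on a single quantity. The proof allows loop-dependent weights, improves the error terms, and applies once $d\geq C_0\max(1,\lambda)$.
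\end{abstract}

\section{Introduction and Main Results}
\label{sec:intro}

Follow a walk $\omega$ on $\Z^d$, erase each loop at the moment it closes, and give $\omega$ the weight
\[
  w(\omega)=\lambda^{\text{number of erased loops}}.
\]
This defines \emph{loop-weighted walk}; details are in Section~\ref{sec:model}. The model is self-avoiding walk at $\lambda=0$, is simple random walk at $\lambda=1$, and favours self-intersections when $\lambda>1$. Helmuth~\cite{Helmuth} introduced it and related it to the loop $O(N)$ model at $N=-2\lambda$.

The standard tool for such models in high dimensions is the lace expansion of Brydges and Spencer~\cite{BS}. Its estimates usually rest on \emph{repulsion}: cutting a walk in two and weighting the parts separately should never decrease the weight. For $\lambda\neq0,1$ this fails.

Let $c_n$ be the total weight of $n$-step walks from the origin, and let $\langle\cdot\rangle_n$ be the average over these walks with weights $w/c_n$. Let $z_c$ be the radius of convergence of the \emph{susceptibility} $\chi(z)=\sum_{n\geq0}c_nz^n$.

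\begin{theorem}
\label{thm:intro}
There is an absolute constant $C_0$ with the following property. If $\lambda\geq0$ and $d\geq C_0\max(1,\lambda)$, then $0<z_c<\infty$ and there are $A,D\in[\frac12,2]$ such that
\begin{enumerate}
\item $\chi(z)=Az_c(z_c-z)^{-1}+O(1)$ for $0\leq z<z_c$,
\item $c_n=Az_c^{-n}(1+O(n^{-2}))$, and
\item $\msd=Dn(1+O(n^{-1}))$.
\end{enumerate}
\end{theorem}

This contains the main theorem of~\cite{Helmuth}, which has an unspecified threshold $d_0(\lambda)$, the relation $\chi(z)\sim Az_c(z_c-z)^{-1}$ in the first item, and errors $O(n^{-\delta})$, for every $\delta<1$, in the other two. As in~\cite{Helmuth}, the weight of a loop may also depend on its shape; see Theorem~\ref{thm:main}. For $\lambda=0$ mean-field behaviour is known for all $d\geq5$, by work of Hara and Slade~\cite{HS92}.

\begin{remark}
\label{rem:dimension}
The proof gives a very large value of $C_0$. The linear dependence on $\lambda$ cannot be improved, however: Appendix~\ref{app:lower} shows that the conclusions fail when $\lambda>12d$. This determines the order of growth of $d_0(\lambda)$, whose behaviour was raised as a question in~\cite{Helmuth}.
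\end{remark}

The rest of the introduction defines the model, outlines the proof and its relation to earlier work, and fixes notation.

\subsection{The Loop-Weighted Walk Model}

\subsubsection{Model Definition}
\label{sec:model}

A \emph{walk} of length $|\omega|=n\geq0$ is a sequence $\omega=(\omega_0,\dots,\omega_n)$ in $\Z^d$ whose consecutive terms are nearest neighbours. It is a \emph{loop} with \emph{root} $\omega_0$ if $\omega_n=\omega_0$. Loops of length zero are allowed and are called \emph{trivial}. A \emph{polygon} is a loop of length $n\geq2$ with $\omega_0,\dots,\omega_{n-1}$ distinct.

\emph{Loop erasure} reads $\omega$ one step at a time while retaining a self-avoiding path, initially $(\omega_0)$. A step to a vertex off the path is appended to it. A step to a vertex on the path closes a polygon, which is \emph{erased}: the path is cut back to that vertex. Given numbers $\lambda_\eta\geq0$ indexed by polygons $\eta$, let $w(\omega)$ be the product of $\lambda_\eta$ over the erased polygons, counted with multiplicity. Define $c_n$, $\langle\cdot\rangle_n$, $\chi$ and $z_c$ from $w$ as above.

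\begin{assumption}
\label{ass:symmetry}
The weights $\lambda_\eta$ are invariant under the isometries of $\Z^d$.
\end{assumption}

\begin{assumption}
\label{ass:bounded}
$\Lambda=\max(1,\sup_\eta\lambda_\eta)$ is finite.
\end{assumption}

\begin{theorem}
\label{thm:main}
Under Assumptions~\ref{ass:symmetry} and~\ref{ass:bounded}, the conclusions of Theorem~\ref{thm:intro} hold for all $d\geq C_0\Lambda$.
\end{theorem}

Constant weights give Theorem~\ref{thm:intro}. Both assumptions are in force from now on. In~\cite{Helmuth} the weights are also required to be independent of the root and orientation of a polygon; this will not be needed.

\subsubsection{Aspects of Proof}

The idea that repulsion reappears when walks are grouped by their loop erasure is Helmuth's. He sums out the erased loops, using heaps of pieces and a loop measure. This leaves a many-body interaction, which he expands in hypergraphs. The present proof proceeds as follows.
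\begin{itemize}
\item Section~\ref{sec:lace} keeps the erased loops as part of the configuration. The only constraint is then that no loop visits the root of an earlier loop. This is a pair interaction, and it is expanded by repeating one inclusion-exclusion step.
\item Section~\ref{sec:diagrams} bounds the expansion in terms of one quantity $\eps(z)$, a fifth moment of the length. No spatial moment has to be tracked, because the displacement and the number of vertices of a walk are both controlled by its length.
\item Section~\ref{sec:bootstrap} closes a bootstrap for $\eps(z)$. This replaces the three bootstrap functions and the bubble chains of~\cite{Helmuth}, along with the further estimates there on derivatives and spatial moments.
\item Section~\ref{sec:main} solves the resulting renewal equation with a geometric series. No complex analysis or Tauberian theorem is needed.
\end{itemize}

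No result from the literature is used, but most of the ingredients have a history. The last exit decomposition is standard for loop-erased walk~\cite[Chapter~9]{LL}. It also appears in~\cite[Section~5]{Helmuth}, as does the device of bounding a loop by removing its last step. Treating the loops as ribs on a backbone follows Hara and Slade's approach to lattice trees~\cite{HS90}. The inclusion-exclusion form of the expansion is described in~\cite{MS,Slade06}, and Helmuth notes that his expansion can also be derived by the method of van der Hofstad and Holmes~\cite{vdHH}. The bootstrap goes back to Slade~\cite{Slade87}, and our cutoff on loop lengths is in the spirit of the memory cutoff of~\cite{BS,Slade87}. The factorization in Section~\ref{sec:main} is classical in renewal theory~\cite{EFP}. Normed spaces of sequences and Banach algebras were used for the lace expansion in~\cite{BR,BHK}.

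We know of no earlier proof of Helmuth's theorem other than his own. The simplified convergence proofs of~\cite{BHK,Slade22} concern the two-point function of weakly self-avoiding walk. The general method of Duminil-Copin, Markar, Panis and Slade~\cite{DMPS} avoids the lace expansion, but gives bounds on generating functions rather than asymptotics at fixed length. Other non-repulsive walks are treated in~\cite{Ueltschi,HH}.

\subsection{Notation and Conventions}

For $x\in\Z^d$, $|x|$ is the Euclidean norm, and $\delta(x)$ is the indicator of $x=0$. Convolution on $\Z^d$ is written $*$, and $\hat F(k)=\sum_xF(x)e^{ik\cdot x}$. Integrals without limits are over $k\in[-\pi,\pi]^d$ with respect to the uniform probability measure. For $z\geq0$ let $S_z(x)=z$ if $|x|=1$ and $S_z(x)=0$ otherwise, so that
\[
  \hat S_z(k)=2dz\,\phi(k),\qquad \phi(k)=\frac1d\sum_{j=1}^d\cos k_j .
\]
A function on $\Z^d$ is \emph{symmetric} if it is invariant under permutations and sign changes of the coordinates. The constant $C$, and the constants implicit in $O(\cdot)$, are absolute.

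\section{A Lace Expansion}
\label{sec:lace}

\subsection{Chains of Loops}

Fix an integer $L\geq1$. It will be an upper bound on the lengths of loops, and its only purpose is to make Lemma~\ref{lem:diverge} immediate. All estimates will be uniform in $L$.

\begin{definition}
A \emph{block} $b$ is one step followed by a loop $\ell$ with $|\ell|\leq L$. Its length is $|b|=1+|\ell|$, and its \emph{root} is the root of $\ell$. A \emph{chain} $\gamma=(b_1,\dots,b_m)$ is a sequence of $m\geq0$ blocks placed end to end. If $\ell_i$ is the loop of $b_i$, the length and weight of $\gamma$ are
\[
  |\gamma|=\sum_{i=1}^m|b_i|,\qquad W(\gamma)=z^{|\gamma|}\prod_{i=1}^mw(\ell_i).
\]
The chain is \emph{proper} if $\ell_j$ does not visit the root of $b_i$ whenever $i<j$.
\end{definition}

There is one empty chain at each vertex; it is proper and has weight $1$. Two properties take the place of repulsion and will be used throughout: $W$ is multiplicative over blocks, and consecutive blocks of a proper chain form a proper chain.

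\begin{lemma}
\label{lem:exit}
Concatenation of blocks is an injection from proper chains of length $n+1$ to walks $(u,\omega_0,\dots,\omega_n)$, and is a bijection if $n\leq L$. If $\gamma$ corresponds to such a walk, then $W(\gamma)=z^{n+1}w(\omega_0,\dots,\omega_n)$.
\end{lemma}

\begin{proof}
A chain is proper exactly when each of its loops ends at the last visit of $\omega=(\omega_0,\dots,\omega_n)$ to the root of that loop. So the only possible decomposition is the following one, which is a chain if $n\leq L$. Take $\ell_1$ to be $\omega$ up to its last visit to $\omega_0$. If $\omega$ does not end there, it continues with a step and then a walk $\omega'$ that avoids $\omega_0$; repeat with $\omega'$.

After loop erasure has read $\ell_1$, the retained path is $(\omega_0)$. Since $\omega'$ avoids $\omega_0$, the polygons erased afterwards are exactly those of $\omega'$. Thus $w(\omega)=w(\ell_1)w(\omega')$, and the formula follows by induction.
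\end{proof}

Define the \emph{two-point function}
\[
  K_z(x)=\sum_{\gamma\colon0\to x\text{ proper}}W(\gamma),
\]
and let $z_L$ be the radius of convergence of $\sum_xK_z(x)$.

\begin{lemma}
\label{lem:diverge}
$0<z_L\leq1/d$, and $\sum_xK_{z_L}(x)=\infty$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:exit} the proper chains of length $n$ from $0$ have total weight at most $(2d\Lambda z)^n$. Those with trivial loops and steps in positive coordinate directions already contribute $(dz)^n$. This gives the bounds on $z_L$.

Let $u_m(z)$ be the total weight of proper chains from $0$ with $m$ blocks. It is a polynomial in $z$ because $L$ is finite, and $u_{m+m'}\leq u_mu_{m'}$. If $u_m(z_L)<1$ for some $m$, then $u_m(z)<1$ for some $z>z_L$, and hence $\sum_ju_j(z)<\infty$. This contradicts the definition of $z_L$. So $u_m(z_L)\geq1$ for every $m$.
\end{proof}

\subsection{The Lace Expansion Equation}

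Say that a block \emph{hits} a chain $\gamma$ if its loop visits the root of some block of $\gamma$.

\begin{definition}
A \emph{lace} of order $N\geq1$ is a sequence $(\gamma_1,\dots,\gamma_N)$ of non-empty proper chains placed end to end, such that $\gamma_1$ is a single block and, for each $j<N$, the last block of $\gamma_{j+1}$ hits $\gamma_j$ while no other block of $\gamma_{j+1}$ does. Its length is $\sum_j|\gamma_j|$ and its weight is $\prod_jW(\gamma_j)$.
\end{definition}

Let $P^{(N)}_z(x)$ be the total weight of laces of order $N$ from $0$ to $x$. Define the formal power series
\[
  P_z(x)=\sum_{N\geq1}(-1)^{N-1}P^{(N)}_z(x)=S_z(x)+\sum_{n\geq2}p_n(x)z^n .
\]
Here $S_z$ is the contribution of the laces of length one. Each $p_n$ is a finite sum, is symmetric, and vanishes for $|x|>n$.

\begin{proposition}
\label{prop:expansion}
As formal power series in $z$,
\begin{equation}
\label{eq:expansion}
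  K_z=\delta+P_z*K_z .
\end{equation}
\end{proposition}

\begin{proof}
Consider a lace $(\gamma_1,\dots,\gamma_N)$ from $0$, followed by a possibly empty proper chain $\gamma$ that ends at $x$. These configurations have total weight $(P^{(N)}_z*K_z)(x)$. Let $R_N(x)$ be the total weight of those in which the concatenation $\gamma_N\gamma$ is proper. In particular $R_1=K_z-\delta$.

In the remaining configurations some block of $\gamma$ hits $\gamma_N$. Cutting $\gamma$ just after the first such block writes $\gamma=\gamma_{N+1}\gamma'$, and this is a weight-preserving bijection onto the configurations counted by $R_{N+1}(x)$. Hence
\[
  R_N=P^{(N)}_z*K_z-R_{N+1}.
\]
Iterating proves~\eqref{eq:expansion}, since $R_N$ has no terms of degree less than $N$.
\end{proof}

\section{Convergence I. Diagrammatic Bounds}
\label{sec:diagrams}

The size of the expansion is measured by
\[
  \beta(z)=\sum_{n\geq2}\sum_xn^3|p_n(x)|z^n .
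\]
This section bounds $\beta(z)$ in terms of
\[
  \eps(z)=\sup_x\sum_{\substack{\gamma\colon0\to x\\ \text{proper, non-empty}}}(1+|\gamma|)^5\,W(\gamma).
\]
The argument $z$ will often be omitted. Chains consisting of a single step show that $z\leq\eps$. The first lemma says that $\eps$ also controls the non-trivial loops.

\begin{lemma}
\label{lem:loops}
Let $J$ be the sum of $(1+|\ell|)^5z^{|\ell|}w(\ell)$ over loops $\ell$ with root $0$ and $1\leq|\ell|\leq L$. Then $J\leq\Lambda\eps$.
\end{lemma}

\begin{proof}
The last step of $\ell=(\omega_0,\dots,\omega_n)$ erases one polygon, so $w(\ell)\leq\Lambda w(\omega_0,\dots,\omega_{n-1})$. By Lemma~\ref{lem:exit} the walk $(\omega_{n-1},\omega_0,\dots,\omega_{n-1})$ is a proper chain of length $n$ and weight $z^nw(\omega_0,\dots,\omega_{n-1})$. Translate it so that it runs from $0$ to $0$. The result determines $\ell$, so summing over $\ell$ proves the claim.
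\end{proof}

\begin{lemma}
\label{lem:link}
Suppose $z\leq1/d$ and $J\leq1$. For $u,y\in\Z^d$, the sum of $(1+|\gamma|)^4W(\gamma)$ over non-empty proper chains $\gamma$ from $u$ whose last loop visits $y$ is at most $96\eps$.
\end{lemma}

\begin{proof}
Write $\gamma$ as a proper chain $\gamma'$, then a step, then the last loop $\ell$. Note that $1+|\gamma|\leq2(1+|\gamma'|)(1+|\ell|)$. Given $\ell$, the chain $\gamma'$ ends at one of the $2d$ neighbours of its root. Treating the empty chain separately, the sum of $z(1+|\gamma'|)^4W(\gamma')$ over $\gamma'$ is at most $z+2dz\eps\leq3\eps$.

It remains to sum $(1+|\ell|)^4z^{|\ell|}w(\ell)$ over loops that visit $y$, with any root. A loop with root $0$ has at most $1+|\ell|$ translates that visit $y$, so this sum is at most $1+J\leq2$. Altogether the bound is $2^4\cdot3\eps\cdot2=96\eps$.
\end{proof}

\begin{proposition}
\label{prop:small}
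If $z\leq1/d$ and $\Lambda\eps(z)\leq10^{-5}$, then $J\leq1$ and $\beta(z)\leq\frac1{10}$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:loops} gives $J\leq1$. Laces of order one and length at least two contribute at most $2dzJ\leq2\Lambda\eps$ to $\beta$.

For a lace of order $N\geq2$, bound the cube of the length by $\prod_j(1+|\gamma_j|)^3$, and sum over $\gamma_N$ with the other chains fixed. The last loop of $\gamma_N$ visits one of the at most $|\gamma_{N-1}|$ roots of $\gamma_{N-1}$, so by Lemma~\ref{lem:link} this sum is at most $96\eps(1+|\gamma_{N-1}|)$. The exponent of $1+|\gamma_{N-1}|$ is now $4$, which Lemma~\ref{lem:link} allows. We may therefore sum in the same way over $\gamma_{N-1},\dots,\gamma_2$. What is left is the sum of $(1+|\gamma_1|)^4W(\gamma_1)$ over single blocks from $0$, which is at most $2^4\cdot2dz(1+J)\leq64$. Thus
\[
  \beta\leq2\Lambda\eps+64\sum_{N\geq2}(96\eps)^{N-1}\leq10^4\Lambda\eps\leq\tfrac1{10}.\qedhere
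\]
\end{proof}

\section{Convergence II. The Bootstrap}
\label{sec:bootstrap}

Smallness of $\beta$ gives an infrared bound, and the infrared bound gives an improved estimate on $\eps$.

\begin{lemma}
\label{lem:infrared}
If $z<z_L$ and $\beta(z)\leq\frac1{10}$, then $0<\hat K_z(k)\leq3/(1-\phi(k))$.
\end{lemma}

\begin{proof}
Let $t=2dz$ and $Q=P_z-S_z$. Since $Q$ is symmetric, $\hat Q(k)=\sum_xQ(x)\prod_j\cos(k_jx_j)$. Moreover,
\[
  0\leq1-\prod_j\cos(k_jx_j)\leq\sum_j(1-\cos(k_jx_j))\leq\sum_jx_j^2(1-\cos k_j),
\]
and $\sum_xx_j^2|Q(x)|=d^{-1}\sum_x|x|^2|Q(x)|\leq\beta/d$, because $p_n(x)=0$ for $|x|>n$. It follows that $|\hat Q(0)-\hat Q(k)|\leq\beta(1-\phi(k))$.

All series in~\eqref{eq:expansion} converge absolutely, so $\hat K_z(1-\hat P_z)=1$. In particular $1-\hat P_z(0)>0$. Using $0\leq1-\phi\leq2$ and then $\hat P_z(0)\leq t+\beta$,
\begin{align*}
  1-\hat P_z(k)&\geq1-\hat P_z(0)+(t-\beta)(1-\phi(k))\\
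  &\geq\Big(\frac{1-t-\beta}2+t-\beta\Big)(1-\phi(k))\geq\frac{1-\phi(k)}3 .\qedhere
\end{align*}
\end{proof}

\begin{proposition}
\label{prop:improve}
There is an absolute constant $C_1$ such that, if $d\geq48$, $z<z_L$ and $\Lambda\eps(z)\leq10^{-5}$, then $\eps(z)\leq C_1/d$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:diverge}, $z\leq1/d$. Hence Proposition~\ref{prop:small} and Lemma~\ref{lem:infrared} apply. Fix the endpoint $x$ in the definition of $\eps$. Chains with one block contribute at most $2^5z(1+J)\leq64/d$.

For a chain with $m\geq2$ blocks,
\[
  (1+|\gamma|)^5\leq2^5\Big(\sum_{i=1}^m|b_i|\Big)^5\leq2^5\,5^5\sum_{\substack{I\subset\{1,\dots,m\}\\2\leq|I|\leq5}}\ \prod_{i\in I}|b_i|^5 .
\]
Indeed, the indices of each term $|b_{i_1}|\cdots|b_{i_5}|$ lie in some such set $I$, the term is then at most $\prod_{i\in I}|b_i|^5$, and each $I$ serves at most $5^5$ terms.

If $|I|=r$, removing the blocks indexed by $I$ leaves $r+1$ proper chains, possibly empty. Drop all constraints between different pieces. Each of the $r+1$ chains then sums to $K_z$, and each removed block, with its factor $|b_i|^5$, sums to $(1+J)S_z\leq2S_z$. By Fourier inversion, Lemma~\ref{lem:infrared} and $|\hat S_z|\leq2|\phi|$, the chains with $m\geq2$ contribute at most
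\[
  C\sum_{r=2}^5\big(S_z^{*r}*K_z^{*(r+1)}\big)(x)
  \leq C\int\frac{\phi^2}{(1-\phi)^6}
  \leq C\Big(\int\phi^4\Big)^{1/2}\Big(\int\frac1{(1-\phi)^{12}}\Big)^{1/2}.
\]
There are at most $3(2d)^2$ four-step loops with root $0$, so $\int\phi^4\leq3/(2d)^2$. For the last integral, the arithmetic-geometric mean inequality gives $1-\phi(k)\geq\prod_j(1-\cos k_j)^{1/d}$. Together with Jensen's inequality, this shows that for $d\geq48$
\[
  \int\frac1{(1-\phi)^{12}}
  \leq\Big(\int_{-\pi}^{\pi}(1-\cos\theta)^{-12/d}\frac{d\theta}{2\pi}\Big)^d
  \leq\Big(\int_{-\pi}^{\pi}(1-\cos\theta)^{-1/4}\frac{d\theta}{2\pi}\Big)^{48}.
\]
The right-hand side is a finite absolute constant.
\end{proof}

Set $C_0=\max(48,\,2\cdot10^5C_1)$.

\begin{corollary}
\label{cor:critical}
If $d\geq C_0\Lambda$, then $\beta(z_L)\leq\frac1{10}$.
\end{corollary}

\begin{proof}
Let $\Phi(z)$ be defined like $\eps(z)$, with a sum over $x$ in place of the supremum. It is a power series with radius of convergence $z_L$, and $0\leq\eps(z')-\eps(z)\leq\Phi(z')-\Phi(z)$ for $z\leq z'<z_L$. So $\eps$ is continuous on $[0,z_L)$, and $\eps(0)=0$. By Proposition~\ref{prop:improve}, $\Lambda\eps$ takes no value in $(\frac12\cdot10^{-5},10^{-5}]$ on this interval. It therefore stays below $10^{-5}$. Proposition~\ref{prop:small} gives $\beta\leq\frac1{10}$ on $[0,z_L)$, and monotone convergence extends this to $z_L$.
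\end{proof}

\section{Proofs of the Main Results}
\label{sec:main}

Assume $d\geq C_0\Lambda$. For a power series $F(\zeta)=\sum_{n\geq0}F_n\zeta^n$ and $r\in\{1,2\}$, let $\|F\|_r=\sum_n(1+n)^r|F_n|$. These norms satisfy $\|FG\|_r\leq\|F\|_r\|G\|_r$.

\subsection{Growth Rate and Diffusive Scaling up to Length $L$}

\begin{proposition}
\label{prop:renewal}
For every $L$ we have $|2dz_L-1|\leq\frac1{10}$, and there are $A_L,D_L\in[\frac12,2]$ such that for $1\leq n\leq L$
\begin{equation}
\label{eq:uniform}
  c_nz_L^n=A_L+O(n^{-2}),\qquad\msd=D_Ln+O(1).
\end{equation}
\end{proposition}

\begin{proof}
Put $z=z_L\zeta$ and define four power series in $\zeta$:
\[
  a=\sum_xK_z(x),\quad s=\sum_x|x|^2K_z(x),\quad f=\sum_xP_z(x),\quad h=\sum_x|x|^2P_z(x).
\]
Summing~\eqref{eq:expansion} against $1$ and $|x|^2$ gives $a=1+fa$ and $s=ha+fs$; the cross term in the second identity vanishes by symmetry. Hence
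\[
  a=\frac1{1-f},\qquad s=\frac h{(1-f)^2}.
\]
Let $t=2dz_L$. Then $f_0=h_0=0$ and $f_1=h_1=t$. Since $p_n(x)=0$ for $|x|>n$, Corollary~\ref{cor:critical} gives
\[
  \sum_{n\geq2}n^3|f_n|\leq\tfrac1{10},\qquad\sum_{n\geq2}n|h_n|\leq\tfrac1{10}.
\]
By Lemma~\ref{lem:diverge}, $a(\zeta)\to\infty$ as $\zeta\nearrow1$, and so $f(1)=1$. It follows that $|t-1|\leq\frac1{10}$, $|h(1)-1|\leq\frac15$ and $\|h\|_1\leq3$.

Since $f(1)=1$, we can write $1-f=(1-\zeta)q$ with $q_j=\sum_{n>j}f_n$. Here $q_0=1$ and
\[
  \|q-1\|_2\leq\sum_{n\geq2}|f_n|\sum_{j=1}^{n-1}(1+j)^2\leq\tfrac1{10}.
\]
Therefore $v=1/q=\sum_{j\geq0}(1-q)^j$ satisfies $\|v-1\|_2\leq\frac19$, and $g=hv^2$ satisfies $\|g\|_1\leq4$. From $a=v/(1-\zeta)$ and $s=g/(1-\zeta)^2$ we read off, for $n\geq1$,
\[
  a_n=\sum_{j\leq n}v_j=v(1)+O(n^{-2}),\qquad
  s_n=\sum_{j\leq n}(n+1-j)g_j=ng(1)+O(1).
\]
Both $a_n$ and $v(1)$ lie within $\frac19$ of $1$.

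Now let $n\leq L$. By Lemma~\ref{lem:exit}, a proper chain of length $n+1$ is an arbitrary step followed by an arbitrary $n$-step walk. The step has mean zero and length one, and does not affect $w$. Hence
\[
  a_{n+1}=t\,c_nz_L^n,\qquad s_{n+1}=a_{n+1}\big(1+\msd\big).
\]
This proves~\eqref{eq:uniform} with $A_L=v(1)/t$ and $D_L=g(1)/v(1)=h(1)v(1)$, both of which lie in $[\frac12,2]$.
\end{proof}

\subsection{Removal of the Cutoff}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:renewal} there is a sequence of values $L\to\infty$ along which $(z_L,A_L,D_L)$ converges to some $(z_*,A,D)$, with $z_*\in(0,\infty)$ and $A,D\in[\frac12,2]$. Neither $c_n$ nor $\msd$ depends on $L$, and the constants in~\eqref{eq:uniform} are absolute. Passing to the limit with $n$ fixed shows that, for all $n\geq1$,
\[
  c_nz_*^n=A+O(n^{-2}),\qquad\msd=Dn+O(1).
\]
The first formula implies $z_*=z_c$, so these are the second and third claims. Multiplying the first formula by $(z/z_c)^n$ and summing over $n$ gives $\chi(z)=Az_c(z_c-z)^{-1}+O(1)$ for $0\leq z<z_c$.
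\end{proof}

\appendix

\section{A Lower Bound on the Dimension}
\label{app:lower}

This appendix justifies Remark~\ref{rem:dimension}. It is not used in the proof of Theorem~\ref{thm:main}.

\begin{proposition}
If every polygon has the same weight $\lambda>12d$, then the second and third conclusions of Theorem~\ref{thm:intro} cannot both hold, for any $A,D>0$.
\end{proposition}

\begin{proof}
Let $m(\omega)$ be the length of the path retained by loop erasure. One further step either increases $m$ by one, in at most $2d$ ways, or erases a polygon of even length $j$ and decreases $m$ by $j-1$, in at most one way for each $j$. So each step multiplies $\sum_{|\omega|=n}2^{m(\omega)}w(\omega)$ by at most $4d+\frac23\lambda<\lambda$. Hence $\lambda z_c>1$. Also $z_c<\infty$, as $c_n\geq d^n$.

Let $1/\lambda<z<z_c$, and weight walks by $z^{|\omega|}w(\omega)$. Let $B$ be the total weight of loops that avoid $0$ and are rooted at a given neighbour of $0$. The non-trivial loops with root $0$ that return to $0$ only once have total weight $2d\lambda z^2B$. Their weights multiply under concatenation and $\chi(z)<\infty$, so $2d\lambda z^2B<1$.

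In the decomposition of Lemma~\ref{lem:exit} the roots form the retained path, and each loop after the first avoids the preceding root. The walks with $m(\omega)=m$ therefore have total weight at most $\chi(z)(2dzB)^m\leq\chi(z)(\lambda z)^{-m}$. Since $|\omega_n|\leq m(\omega)$,
\[
  \sum_nc_n\msd z^n\leq\chi(z)\sum_{m\geq0}m^2(\lambda z)^{-m}.
\]
The last sum stays bounded as $z\nearrow z_c$. The two conclusions would make the left-hand side of order $(z_c-z)^{-2}$ and $\chi(z)$ of order $(z_c-z)^{-1}$, a contradiction.
\end{proof}

\end{document}
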